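# Carrollian holography for any spin and dimension: Real mass is attenuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Carrollian conformal bases for massive and tachyonic particles of arbitrary spin in every bulk dimension $D\ge3$. The massive basis is an exponentially weighted integral over a real null plane, covariant under finite Poincare transformations on a dense space of states. For $D\ge4$ we prove that it is unique on this space: spin $s$ requires a single infinite multiplet of dimension $\Delta=1-s$. An absolutely convergent inversion formula recovers the wavefunction at real momentum.

## Introduction

Carrollian holography describes particles in flat space by primary operators at null infinity [1–3]. Liu, Ma, Zheng and Zheng extended the massless dictionary to massive and tachyonic scalars in three dimensions by solving the Poincare-Carrollian intertwiner equations [4]. Also in three dimensions, Dutta constructed a massive bulk-to-boundary propagator [5] and then treated spin and amplitudes [6]. Chen, Hu, Liu and Ma treated the four-dimensional massive scalar [7], showing that it needs an infinite multiplet of the type proposed in [8], with $\Delta=1$. Zheng gave an invertible four-dimensional dictionary for any spin [9]. Its operators are not annihilated by the temporal special conformal generator, so they are not primaries in the sense of [4].

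Two problems remain. To our knowledge, no primary basis is known for spinning massive particles in $D=4$, or for any massive particle in $D>4$. Moreover, the massive transforms sample complex momenta, so it is unclear whether they determine the physical state. The Fourier inversion of [6] returns values on a complex contour, and invertibility is raised in [7] as the route to bulk reconstruction.

We solve both problems. Consider a particle of mass $m>0$ in any irreducible representation $\rho$ of $\mathrm{Spin}(D-1)$, with highest weight $(s,s_2,\dots)$. Fermions and mixed symmetry are included. We prove the following.

1. **Existence.** For $D\ge3$, Eq. (14) defines a primary field of dimension $1-s$ on the dense space of states created by compactly supported sources.
2. **Uniqueness.** For $D\ge4$, the components of this field exhaust the continuous primaries on that space, up to limits. They form one irreducible multiplet.
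3. **Inversion.** For $D\ge3$, Eq. (21) recovers the wavefunction at every real on-shell momentum.

We also construct an injective basis, Eq. (13), for every tachyonic unitary irreducible representation. The intertwiner viewpoint is taken from [4]. The massive kernel is a null-plane version of the exponential Radon transform of emission tomography [10].

## Beyond a formal momentum shift

A solution of the local intertwiner equations defines an operator only after its domain is specified. For massive particles the domain also constrains the contour.

*Bulk and boundary symmetries.* Write $D=d+2$ and use the mostly-plus metric. Let $L$ be the connected spin double cover of the Lorentz group, so anyons are excluded. Its generators act as $(b\wedge c)x=b\,(c\cdot x)-c\,(b\cdot x)$.

A point of null infinity is a null plane $u+n\cdot x=0$, with $n$ future null and $(u,n)\sim(\lambda u,\lambda n)$ for $\lambda>0$. Flat boundary coordinates correspond to $n(z)=(1+z^2,2z,1-z^2)$ with $z\in\mathbb R^d$. Our $u$ is twice that of [4].

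Complete $n_0=n(0)$ to a null frame $(n_0,\bar n,e_i)$ with $n_0\cdot\bar n=-1$. The stabilizer of the boundary origin $(0,n_0)$ is generated by:

- the special conformal generators $K_0$ (translation along $n_0$) and $K_i=n_0\wedge e_i$;
- the Carroll boosts $B_i$ (translations along $e_i$) and the rotations $\mathrm{Spin}(d)$;
- the dilatations $A_\lambda:(n_0,\bar n)\mapsto(\lambda n_0,\lambda^{-1}\bar n)$.

*Primaries.* We specify an operator by the linear functional $\mathcal O[a]=\langle0|\mathcal O|a\rangle$ on a Poincare-invariant space of one-particle wavefunctions $a$. Creation operators follow by conjugation. The functional is *primary* if it is invariant under the groups generated by $K_0$ and $K_i$. It has dimension $\Delta$ if

$$\mathcal O[A_\lambda^{-1}a]=\lambda^{-\Delta}\,\mathcal O[a].\tag{1}$$

Moving a multiplet of primaries with the Poincare group gives an intertwiner into boundary fields. Conversely, any intertwiner into a primary field gives such functionals at the origin. We call the intertwiner a *basis* if it is injective.

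*Endpoint obstruction.* Let $H$ be the positive-energy mass shell and $Q=\{q\in\mathbb C^D:q^2=-m^2\}$ its complexification. In the variable $\omega=m/2y'$, the massive kernel of [4] at the origin is

$$\int_0^\infty d\omega\;a(\omega n_0+i\xi),\qquad \xi=\pm m e_1 .\tag{2}$$

Suppose $a$ is holomorphic on $Q$ and decays rapidly, with its derivatives, along this ray. The special conformal transformation $\exp(\tau\,n_0\wedge\xi)$ shifts $\omega$ by $i\tau m^2$. The infinitesimal variation of (2) is thus the endpoint term $-im^2a(i\xi)$.

If (2) is primary on a Lorentz-invariant space of such functions, every $a$ in that space vanishes on the orbit of $i\xi$. This orbit is totally real and of maximal dimension in the connected manifold $Q$, so $a=0$. The basis below avoids the obstruction by using the whole $\omega$ line.

## Intertwiners with spin

*Extremal vectors.* We use one standard fact of highest-weight theory [11]. Let $W$ be an irreducible finite-dimensional representation of $\mathrm{Spin}(N,\mathbb C)$, $N\ge3$, with highest weight $(s,s_2,\dots)$. For a nonzero complex null vector $\nu$, let $W_\nu$ be the common kernel of all $\nu\wedge b$ with $b\cdot\nu=0$.

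> **(E)** For any null $\nu'$ with $\nu\cdot\nu'\neq0$, the generator $\nu\wedge\nu'/(\nu\cdot\nu')$ is diagonalizable on $W$, with eigenvalues in $\{-s,-s+1,\dots,s\}$. Each $\nu\wedge b$ raises the eigenvalue by one. The eigenspace of eigenvalue $s$ is $W_\nu$. It is irreducible under the $\mathrm{Spin}(N-2,\mathbb C)$ fixing $\nu$ and $\nu'$, with highest weight $(s_2,\dots)$ up to orientation.

The dual $W^*$ has the same first label $s$.

*Bulk representation.* Choose an irreducible finite-dimensional Lorentz representation $W$ that contains $\rho$ and has the same first label $s$. By the interlacing rule [12], such a $W$ exists and contains $\rho$ exactly once. For $D=3$, $\rho$ is a character and $s$ denotes the absolute value of its spin.

The rest-frame projector onto $\rho$ commutes with the complexified little group. It therefore extends to an equivariant regular function $\Pi(q)$ on $Q=\mathrm{Spin}(D,\mathbb C)/\mathrm{Spin}(D-1,\mathbb C)$. Since $Q$ is an affine variety, $\Pi$ is the restriction of a polynomial matrix. Put

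$$E_q=\Pi(q)W,\qquad E_q^*=\Pi(q)^{\mathsf T}W^* .$$

One-particle states are square-integrable sections $a(q)\in E_q$ over $H$, transforming as

$$\bigl((x_0,\Lambda)a\bigr)(q)=e^{-iq\cdot x_0}\,\Lambda\,a(\Lambda^{-1}q).\tag{3}$$

Our domain $\mathscr D$ consists of the states created by compactly supported sources,

$$a(q)=\Pi(q)\hat f(q),\qquad \hat f(q)=\int d^Dx\,e^{-iq\cdot x}f(x),\qquad f\in C_c^\infty(\mathbb R^D,W).\tag{4}$$

This space is Poincare invariant. It is dense, because test functions are dense in Schwartz space and Schwartz sources give all smooth compactly supported sections. Each $a\in\mathscr D$ extends holomorphically to $Q$. The extension is unique, since $H$ is totally real of maximal dimension.

We call $\mathcal O$ *continuous* if

$$\mathcal O[\Pi\hat f]=\int d^Dx\,\langle\Phi(x),f(x)\rangle\tag{5}$$

for a $W^*$-valued distribution $\Phi$. This only asks that the bulk-to-boundary propagator $\Phi$ exist as a distribution, with no condition on its growth.

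*Carrollian multiplet.* For real $\xi$ with $\xi^2=m^2$ and $\xi\cdot n=0$, define the polarization space

$$F(n,\xi)=W^*_n\cap E^*_{i\xi}=W^*_n\cap E^*_{\omega n+i\xi},\qquad\omega\in\mathbb C .\tag{6}$$

The two expressions agree because $\exp(\tau\,n\wedge\xi)$ fixes $W_n^*$ pointwise and moves $i\xi$ along the line $\omega n+i\xi$.

For $d\ge2$, apply (E) first to the little group of $i\xi$ acting on $E^*_{i\xi}$, and then to $W^*$. Both have top eigenvalue $s$, so

$$F(n,\xi)=\{v\in E^*_{i\xi}:\ (n\wedge b)v=0\ \text{ for all } b\perp n,\xi\}.\tag{7}$$

This is a nonzero irreducible representation of $\mathrm{Spin}(d-1)$, with highest weight $(s_2,\dots)$ up to orientation. For a symmetric traceless tensor it is spanned by $n^{\otimes s}$.

For $d=1$, $E^*_{i\xi}$ is a line of dilatation weight $\pm s$. A complex rotation exchanging the two null directions orthogonal to $\xi$ reverses both $\xi$ and the weight. Hence $F\ne0$ for one sign of $\xi$ if $s>0$, and for both signs if $s=0$.

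The target multiplet is

$$V=\{\text{polynomial maps } v:S^{d-1}\to W^*\ \text{with}\ v(\theta)\in F(n_0,m\theta^ie_i)\}.\tag{8}$$

Rotations act naturally, and $B_i$ acts as multiplication by $m\theta_i$. Equivalently, $V$ is the space of rotation-finite sections of a homogeneous bundle over the sphere. Here *rotation-finite* means that the $\mathrm{Spin}(d)$ orbit spans a finite-dimensional space.

*Intertwiner equations.* By (4) and (5), every continuous functional obeys

$$(\Box-m^2)\Phi=0,\qquad \Phi=\Pi(i\partial)^{\mathsf T}\Phi .\tag{9}$$

Write $x=r\,n_0+t\,\bar n+y^ie_i$. Then $\Box=-2\partial_r\partial_t+\nabla^2$ and $K_ix=y^in_0+te_i$. For a primary, the $K_0$ condition, the $K_i$ conditions and the wave equation become

$$\partial_r\Phi=0,\qquad t\,\partial_i\Phi=K_i\Phi,\qquad\nabla^2\Phi=m^2\Phi,\tag{10}$$

where $K_i$ now denotes the matrix acting on $W^*$.

The divergence of the second equation gives $m^2t\,\Phi=K_i\partial_i\Phi$. The operator $K_i\partial_i$ commutes with $t$, and its $(2s+1)$-th power vanishes by (E). Thus $t^{2s+1}\Phi=0$. Substituting back into (10) gives

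$$\Phi=\sum_{j=0}^{2s}\delta^{(j)}(t)\,\varphi_j(y),\qquad\nabla^2\varphi_j=m^2\varphi_j,\qquad K_i\varphi_j=-(j+1)\,\partial_i\varphi_{j+1},\tag{11}$$

with $\varphi_{2s+1}=0$. The propagator of a massive primary is therefore a shock wave on a null plane.

*Scalar benchmark.* For $s=0$, Eq. (11) gives $\Phi=\delta(t)\varphi_0(y)$, which has $\Delta=1$. For $d=1$ the profiles are $e^{\pm my}$, reproducing the weights $h=1$, $\xi=\pm m$ of [4]. For $d=2$ there is one regular profile for each integer angular momentum, reproducing the multiplet of [7].

## Bases in any dimension

*Tachyonic particle.* Take the reference momentum $k=me_1$, with little group $L_k$. Let $\pi$ be any unitary irreducible representation of $L_k$, with smooth vectors $\pi^\infty$. A dense invariant space of states consists of the smooth maps $\psi:L\to\pi^\infty$ with compact support modulo $L_k$, satisfying

$$\psi(gh)=\pi(h)^{-1}\psi(g)\quad(h\in L_k),\qquad\bigl((x_0,\Lambda)\psi\bigr)(g)=e^{-i(gk)\cdot x_0}\psi(\Lambda^{-1}g).$$

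For $d\ge2$, $L_k=\mathrm{Spin}_0(1,d)$. Casselman's subrepresentation theorem and the Casselman-Wallach theorem embed $\pi^\infty$ continuously in a principal series [13]. Explicitly, there are $\gamma\in\mathbb C$ and a continuous $\mathrm{Spin}(d-1)$-equivariant map $\beta$ from $\pi^\infty$ to a finite-dimensional representation, such that

$$\beta\,\pi(e^{n_0\wedge b})=\beta\quad(b\perp n_0,k),\qquad\beta\,\pi(A_\lambda)^{-1}=\lambda^{-\gamma}\beta,\tag{12}$$

and each $\chi\in\pi^\infty$ is determined by the function $h\mapsto\beta\pi(h)^{-1}\chi$. For $d=1$, $\pi$ is a character and $\beta$ is the identity.

Let $N_\omega=\exp(\omega\,n_0\wedge k/m^2)$, so that $N_\omega k=k+\omega n_0$. Define

$$\mathcal O^{\mathtt T}(u,g)[\psi]=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,e^{-i\omega u}\,\beta\,\psi(gN_\omega).\tag{13}$$

The integrand is smooth and compactly supported. The operator is the Poincare transform of $\mathcal O^{\mathtt T}(0,1)$ to the point $(u,gn_0)$, so it suffices to check the primary conditions at $(u,g)=(0,1)$.

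The generator $K_0$ acts trivially because $n_0\cdot N_\omega k=0$. The generator $K_1$ shifts $\omega$ by a real amount. The remaining $K_i$ commute with $N_\omega$ and are absorbed by (12). A transverse translation multiplies the operator by $e^{-ik\cdot x_0}$, so the boost charge is $-ik$. Finally, $A_\lambda N_\omega=N_{\lambda\omega}A_\lambda$ gives $\Delta=1+\gamma$.

Integrating (13) over $u$ returns $\beta\psi(g)$ for every $g$. Replacing $g$ by $gh$ returns $\beta\pi(h)^{-1}\psi(g)$, which determines $\psi(g)$. Therefore (13) is a Carrollian basis. For $d=1$ and trivial $\pi$ it is the tachyonic basis of [4]. Other characters give the weights $\Delta\in1+i\mathbb R$ of [14].

*Massive particle.* For $v\in F(n,\xi)$ and $a=\Pi\hat f\in\mathscr D$, define

$$\boxed{\begin{aligned}\mathcal O(u,n,\xi;v)[a]&=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,e^{-i\omega u}\,\langle v,a(\omega n+i\xi)\rangle\\&=\int d^Dx\;\delta(u+n\cdot x)\,e^{\xi\cdot x}\,\langle v,f(x)\rangle .\end{aligned}}\tag{14}$$

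By (6), the projector can be dropped in the first line. What remains is the Fourier transform of the test function $e^{\xi\cdot x}\langle v,f\rangle$ along the real line $\omega n$. It decays rapidly, and Fourier inversion gives the second line.

The first line shows that $\mathcal O$ depends only on the state $a$. The second shows that it is a continuous functional, smooth in its arguments and compactly supported in $u$. Changes of variables give

$$\begin{aligned}\mathcal O(u,n,\xi;v)[(x_0,\Lambda)a]&=e^{\xi\cdot x_0}\,\mathcal O(u+n\cdot x_0,\Lambda^{-1}n,\Lambda^{-1}\xi;\Lambda^{-1}v)[a],\\ \mathcal O(\lambda u,\lambda n,\xi;v)&=\lambda^{-1}\,\mathcal O(u,n,\xi;v),\\ \mathcal O(u,n,\xi+cn;v)&=e^{-cu}\,\mathcal O(u,n,\xi;v).\end{aligned}\tag{15}$$

Now set $u=0$, $n=n_0$ and $\xi=m\theta^ie_i$. Translation along $n_0$ acts trivially by the first identity. The transformations generated by $K_i$ fix $n_0$ and $v$ and shift $\xi$ along $n_0$, so they act trivially by the third. The boost $B_i$ has eigenvalue $m\theta_i$. Since $A_\lambda v=\lambda^sv$, the factor in (1) is $\lambda^{s-1}$.

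Therefore (14) is a primary field, with

$$\Delta=1-s,\qquad B_iB_i=m^2 .\tag{16}$$

*Uniqueness.* Let $d\ge2$. Rotations preserve the primary conditions, so by the Peter-Weyl theorem every continuous primary is a pointwise limit of rotation-finite ones. It suffices to classify the latter.

For such a primary, each component of $\varphi_j$ in (11) is smooth by ellipticity and contains finitely many spherical harmonics $Y_l$. The regular solution with angular dependence $Y_l$ is unique up to scale, and it is given by

$$\int_{S^{d-1}}d\theta\,e^{m\theta\cdot y}\,Y_l(\theta)=(2\pi)^{d/2}\,\frac{I_{l+d/2-1}(m|y|)}{(m|y|)^{d/2-1}}\;Y_l\!\left(\frac y{|y|}\right).$$

Hence $\varphi_j=\int d\theta\,e^{m\theta\cdot y}v_j(\theta)$ for unique polynomial maps $v_j:S^{d-1}\to W^*$. In this representation $\partial_i$ acts as $m\theta_i$.

In the projector equation (9), $\partial_r$ annihilates $\Phi$ and $\partial_t$ raises $j$. The coefficient of $\delta(t)$ therefore gives $v_0(\theta)\in E^*_{im\theta}$. The last equation of (11) gives $K_iv_0=-m\theta_iv_1$, so $b^iK_i\,v_0(\theta)=0$ whenever $b\perp\theta$.

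By (7), these two conditions say that $v_0(\theta)\in F(n_0,m\theta)$. By (6), $v_0$ is then annihilated by *all* $K_i$. The recursion in (11) now forces $v_1=v_2=\dots=0$. The primary is thus

$$\int_{S^{d-1}}d\theta\;\mathcal O\bigl(0,n_0,m\theta;v_0(\theta)\bigr),\qquad v_0\in V.\tag{17}$$

Conversely, each $v_0\in V$ defines a primary by (17), and distinct $v_0$ give distinct $\Phi$.

It remains to show that $V$ is irreducible. Let $V'\ne0$ be invariant under rotations and the $B_i$. The values of its elements span every fiber, since rotations are transitive on the sphere and the fiber is irreducible under $\mathrm{Spin}(d-1)$. It is also closed under multiplication by polynomials. By the Stone-Weierstrass theorem and a partition of unity, $V'$ is dense in the continuous sections. Each $\mathrm{Spin}(d)$-isotypic space of sections is finite-dimensional, so projecting onto it shows that it lies in $V'$. Hence $V'=V$.

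Therefore, for $D\ge4$, the rotation-finite continuous primaries form exactly the irreducible multiplet $V$, and every continuous primary has $\Delta=1-s$. In particular, no finite multiplet exists for any spin.

For $D=4$, $V$ has one component for each boundary spin in $s+\mathbb Z$. The spin Casimir of such a multiplet is $m^2(\Delta-1)(\Delta-2)$ [7]. At $\Delta=1-s$ it equals $m^2s(s+1)$, which independently checks (16). The other root $\Delta=2+s$ is not realized on $\mathscr D$.

*Massless limit.* For a scalar with fixed source $f$, the second line of (14) is continuous as $\xi\to0$. The limit is the sum of the positive- and negative-frequency Mellin-Laplace transforms at $\Delta=1$. The same combination arises for the tachyon in [4].

*Attenuation.* The basis also has an extrapolation form. Let $\phi$ be the retarded solution of $(m^2-\Box)\phi=f$, take $\xi=m\theta^ie_i$, and set

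$$G(r,t)=\int d^dy\;e^{\xi\cdot y}\,\langle v,\phi(rn_0+t\bar n+y)\rangle .$$

By causality the integrand has compact support in $y$. Integration by parts turns $\nabla^2$ into $\xi^2=m^2$, which cancels the mass term and leaves

$$2\partial_r\partial_tG=\int d^dy\,e^{\xi\cdot y}\langle v,f\rangle .$$

Since $G$ vanishes for sufficiently negative $r$, integrating over $r$ gives

$$\mathcal O(u,n_0,\xi;v)[a]=2\lim_{r\to\infty}\partial_uG(r,u).\tag{18}$$

The weighted transverse integral of a massive field is thus a massless two-dimensional field, and it reaches null infinity. In tomography the weight $e^{\xi\cdot y}$ describes absorption at the constant rate $m$ [10]. In this sense *real mass is attenuation*.

## Reconstruction

The Fourier transform in $u$ gives the wavefunction at complex momenta,

$$\widetilde{\mathcal O}(\omega,n,\xi;v)[a]\equiv\int du\,e^{i\omega u}\,\mathcal O(u,n,\xi;v)[a]=\langle v,a(\omega n+i\xi)\rangle .\tag{19}$$

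To return to real momenta, we use complex lines contained in $Q$.

*Polarization.* Fix $p\in H$ and real orthonormal vectors $e,e'$ orthogonal to $p$. Put

$$n=p+me,\qquad\xi=me',\qquad\epsilon=e+ie',\qquad q_*=n+i\xi=p+m\epsilon .\tag{20}$$

Choose any nonzero $v\in F(n,\xi)$. For $D=3$, first choose the sign of $e'$ so that $F\neq0$. We claim that there is a vector $w\in E_p\cap W_\epsilon$ with $\langle v,w\rangle=1$.

The null vectors $n$ and $\epsilon$ are both orthogonal to $q_*$, and $n\cdot\epsilon=m$. Hence $T=\epsilon\wedge n/m$ preserves $E_{q_*}$ and is diagonalizable on it. By (6), $v$ is a nonzero functional on $E_{q_*}$, and by (E), $Tv=-sv$. So $v$ pairs nontrivially with an eigenvector $w\in E_{q_*}$ of eigenvalue $s$, and $w\in W_\epsilon$ by (E).

The transformation $\exp(\epsilon\wedge p/m)$ takes $q_*$ to $p$ and fixes $W_\epsilon$ pointwise. Thus $w\in E_p$, and rescaling $w$ proves the claim.

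*Inversion.* Consider the rotation $R_\alpha=\exp(\alpha\,e\wedge e')=\exp(i\alpha\,\epsilon\wedge\bar\epsilon/2)$. It fixes $p$, and by (E),

$$R_\alpha\epsilon=e^{i\alpha}\epsilon,\qquad R_\alpha w=e^{is\alpha}w,\qquad R_\alpha v=\sum_{j=-s}^{s}e^{ij\alpha}v_{(j)},$$

where $v_{(j)}$ are the eigencomponents of $v$. It follows that

$$(R_\alpha w)\,\langle R_\alpha v,a(R_\alpha q_*)\rangle=w\sum_{j=-s}^se^{i(s+j)\alpha}\,\bigl\langle v_{(j)},a(p+me^{i\alpha}\epsilon)\bigr\rangle .$$

The line $p+m\zeta\epsilon$ lies in $Q$, so $a$ is entire in $\zeta$. The right side therefore contains only nonnegative powers of $e^{i\alpha}$, and its mean over $\alpha$ is $w\,\langle v_{(-s)},a(p)\rangle$.

Apply this to $g^{-1}a$ for $g$ in the compact little group $L_p$, act with $g$, and integrate with the normalized Haar measure. The mean over $\alpha$ is absorbed into the measure, giving

$$\int_{L_p}dg\,(gw)\,\langle gv,a(gq_*)\rangle=\int_{L_p}dg\,(gw)\,\langle gv_{(-s)},a(p)\rangle .$$

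The right side is a linear operator on $E_p$ applied to $a(p)$. This operator commutes with $L_p$ and has trace $\langle v_{(-s)},w\rangle=\langle v,w\rangle=1$. By Schur's lemma it equals $1/\dim\rho$. Using (19) at $\omega=1$, we obtain

$$\boxed{\,a(p)=\dim\rho\int_{L_p}dg\;(gw)\int du\;e^{iu}\;\mathcal O(u,gn,g\xi;gv)[a].\,}\tag{21}$$

The integrand is smooth and compactly supported, so no regulator or analytic continuation is needed. Therefore (14) is a basis for every $\rho$ and every $D\ge3$.

For symmetric traceless tensors one may take $v=n^{\otimes s}$ and $w=(\epsilon/m)^{\otimes s}$. For a scalar, (21) says that the amplitude to be at rest is the angular average of the boundary field at frequency $m$.

*Inner product.* For any spin, (21) expresses the bulk inner product through boundary data. For scalars there is also a formula local on the celestial sphere. Let $p$ be at rest, and put $n=p/m+e$ and $\xi=me'$.

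For $a,b\in\mathscr D$, the function $\overline{a(\bar q)}\,b(q)$ is holomorphic on $Q$. Its average over $L_p$ is therefore invariant under complex rotations. For $\omega>m$, these act transitively on the slice $q^0=\omega$ of $Q$. The slice contains both $\omega n+i\xi$ and the real momenta of energy $\omega$. Hence

$$\begin{aligned}\int_H\frac{d^{d+1}q}{2q^0}\,\bar a\,b={}&\frac{|S^d|}{2}\int_m^\infty d\omega\,(\omega^2-m^2)^{\frac{d-1}2}\\&\times\int_{L_p}dg\;\overline{\widetilde{\mathcal O}(\omega,gn,-g\xi)[a]}\;\widetilde{\mathcal O}(\omega,gn,g\xi)[b].\end{aligned}\tag{22}$$

The cutoff at $\omega=m$ is the counterpart of the filter in the Tretiak-Metz inversion [10].

## Future directions

*Amplitudes.* The wavefunctions $v\,\delta(u+n\cdot x)e^{\xi\cdot x}$ are distributions on real spacetime, and they can serve as external legs. For a contact interaction of $D$ scalars with linearly independent $n_i$,

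$$\int d^Dx\prod_{i=1}^D\delta(u_i+n_i\cdot x)\,e^{\xi_i\cdot x}=\frac{\exp\bigl(\sum_i\xi_i\cdot x_*\bigr)}{|\det(n_1,\dots,n_D)|},\tag{23}$$

where $x_*$ is the intersection of the $D$ null planes. For $D=3$ the denominator is $4|z_{12}z_{23}z_{13}|$, as required for three primaries of dimension one. Three-dimensional massive amplitudes are studied in [5,6]. For exchange and loop diagrams the exponential weights may obstruct convergence, and we have not established a general prescription.

*Range.* The map (14) is injective, but we have not characterized its image. For the four-dimensional scalar, any covariant image obeys the null-state equation of [7]. A full range theorem would say which boundary fields come from bulk states.

*Other representations.* Anyons and continuous-spin particles have no finite-component covariant wavefunctions of the form (4). Extending the classification to them requires a different domain.
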